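\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tA}{\widetilde A}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The extension theorem for $IR$]{On Brown's Extension Theorem for the Property $IR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friis and R\o rdam introduced the property $IR$ in 1996, in connection with their short proof of Lin's theorem on almost commuting self-adjoint matrices. In 2018 Brown proved that an extension of $C^*$-algebras has $IR$ exactly when the ideal and the quotient have $IR$ and invertibles lift. We give a short, self-contained proof of this theorem. The two technical constructions in the original argument are replaced by one elementary device, multiplication on the two sides by independently chosen positive contractions. The same device shows that $IR$ passes to arbitrary direct limits, which answers a question of Brown.
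\end{abstract}
\maketitle

\section{\textbf{Definitions and preliminary results}}

We write $A^+$ for the $C^*$-algebra $A$ with a new identity adjoined. We put $\tA=A$ when $A$ is unital and $\tA=A^+$ otherwise. Identities are written $\one$, and $GL(A)$ is the invertible group of a unital algebra $A$. The zero algebra counts as unital, and its one element as invertible. An \emph{ideal} is closed and two-sided, and $\gen S$ is the ideal generated by $S$. A \emph{left ideal} need not be closed. If $L$ is a left ideal of a unital algebra $A$, then $\gen L$ is the closed linear span of $LA$. As usual $|t|=(t^*t)^{1/2}$, and $h_+$ is the positive part of a self-adjoint element $h$.

For unital $A$, let $R(A)$ consist of the elements that are invertible in every quotient of $A$ in which they are left or right invertible. Following Friis and R\o rdam \cite{FR}, we say that an arbitrary $C^*$-algebra $A$ has $IR$ if $R(\tA)\subset\overline{GL(\tA)}$. The set $R(A)$ is invariant under adjoints and under multiplication by invertibles, and quotient maps send $R(A)$ into $R(A/I)$. For unital $A$ we have $A^+\cong A\oplus\bC$ and $R(A\oplus\bC)=R(A)\times\bC$. So in all cases $A$ has $IR$ if and only if $A^+$ does.

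Our aim is Theorem 2.3, which is due to Brown \cite[Theorem 2.5]{B}. His proof goes through two auxiliary notions, $\ep$-almost regular elements and the property $IR_0$, and rests on two separate constructions. The first, \cite[Lemma 2.1]{B}, uses a polar decomposition to match the approximate identities of two hereditary subalgebras, together with several nested cut-off functions. The second, \cite[Lemma 2.4]{B}, uses a quasi-central approximate identity. We need neither the auxiliary notions nor these constructions, and we assume no result of \cite{B} or \cite{FR}.

We use three elementary facts about an element $t$ of a unital $C^*$-algebra $A$.

\begin{itemize}
\item[(a)] \emph{Left, right, and two-sided invertibility of $t$ are the same in $A$ as in any $C^*$-subalgebra containing $t$ and $\one$.} Indeed, $t$ is left invertible exactly when $t^*t$ is invertible, and right invertible exactly when $tt^*$ is.

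\item[(b)] \emph{If $t$ is left (or right) invertible modulo each of two ideals $I$ and $J$, then it is so modulo $I\cap J$.} This is (a) for the unital embedding of $A/(I\cap J)$ in $A/I\oplus A/J$.

\item[(c)] \emph{If $\ep>0$, $b=(\ep\one-|t|)_+$, and $e$ is a positive contraction in $Ab$, then $\|te\|\le\ep$.} To see this, let $p$ be the spectral projection of $|t|$ for $[0,\ep)$ in a faithful unital representation. Since $e=e^*\in bA$ and $pb=b$, we have $e=pe$. Hence $\|te\|\le\|tp\|\le\ep$.
\end{itemize}

The next two lemmas are routine. The first is the case of an ideal in an observation of Brown, and the second is a familiar perturbation argument.

\begin{lemma}[cf.\ {\cite[Lemma 1.3 and Proposition 1.6]{B}}]
Let $I$ be an ideal of a unital $C^*$-algebra $A$, and let $D=I+\bC\one$. Then $R(D)\subset R(A)$ and $R(A)\cap(\one+I)\subset R(D)$.
\end{lemma}

\begin{proof}
The image of $D$ in a quotient of $A$ is a quotient of $D$, so the first inclusion follows from (a). For the second, let $t\in R(A)\cap(\one+I)$ be one-sided invertible in a quotient $D/J$. By (b) it is one-sided invertible in $D/(I\cap J)$. Now $I\cap J$ is an ideal of $I$, and hence of $A$. So $t$ is invertible in $A/(I\cap J)$. By (a) it is invertible in $D/(I\cap J)$, and therefore in $D/J$.
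\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 1.2]{B}}]
Let $I$ be an ideal of a unital $C^*$-algebra $A$. If $r\in\overline{GL(A)}$ is invertible modulo $I$, then $r$ is a limit of elements of $GL(A)\cap(r+I)$.
\end{lemma}

\begin{proof}
Let $\pi:A\to A/I$ be the quotient map, let $y$ lift $\pi(r)^{-1}$, and let $u_n\to r$ with $u_n\in GL(A)$. Put $w_n=\one+(u_n-r)y$. Then $w_n\to\one$ and $\pi(w_n)=\pi(u_n)\pi(r)^{-1}$. So for large $n$ the element $w_n^{-1}u_n$ is defined and lies in $GL(A)\cap(r+I)$, and $w_n^{-1}u_n\to r$.
\end{proof}

\section{\textbf{The extension theorem}}

The difficulty in the theorem is to produce elements of $R(A)$, since membership in $R(A)$ can be lost under lifting and under small perturbations. The following lemma deals with both problems.

\begin{lemma}
Let $L$ and $M$ be left ideals of a unital $C^*$-algebra $A$, and let $s\in A$ be invertible modulo $\gen L$ and modulo $\gen M$. Then there are positive contractions $e\in L$ and $f\in M$ such that
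\[(\one-f)s(\one-e)\in R(A).\]
\end{lemma}

\begin{proof}
Since $s$ is right invertible modulo $\gen L$, there are $x,a_1,\dots,a_n\in A$ and $l_1,\dots,l_n\in L$ with
\[\Big\|\one-sx-\sum_k l_ka_k\Big\|<\frac12.\]
Moving a large scalar from the $a_k$ to the $l_k$, we may assume that $\sum\|a_k\|\le\frac12$. Put $c=\sum l_k^*l_k\in L$ and, by functional calculus,
\[e=\min(c,\one)=\max(c,\one)^{-1}c\in L.\]
In a quotient where $\one-e=(\one-c)_+$ is invertible, we have $\|c\|<1$, hence $\|l_k\|<1$ for each $k$, and hence $\|\one-sx\|<1$. Thus \emph{$s$ is right invertible in every quotient where $\one-e$ is invertible.} In the same way choose a positive contraction $f\in M$ such that $s^*$ is right invertible in every quotient where $\one-f$ is invertible.

Let $r=(\one-f)s(\one-e)$, and work in a quotient where $r$ is left invertible. Then $\one-e$ is left invertible and self-adjoint, so it is invertible. Therefore $s$ is right invertible. It is also left invertible, because $(\one-f)s=r(\one-e)^{-1}$ is. Finally, $\one-f=r(\one-e)^{-1}s^{-1}$ is left invertible and self-adjoint. So all three factors of $r$ are invertible, and hence so is $r$. In a quotient where $r$ is right invertible, apply this argument to $r^*=(\one-e)s^*(\one-f)$.
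\end{proof}

We next add a norm estimate. It will be used in two cases: $\rho$ is the identity map (for perturbations), or $J=A$ (for liftings).

\begin{lemma}
Let $\rho:A\to B$ be a surjective $*$-homomorphism of unital $C^*$-algebras, and let $s\in A$ be invertible modulo an ideal $J$. If $t\in R(B)$ and $\|\rho(s)-t\|<\ep$, then there is $r\in R(A)\cap(s+J)$ with $\|\rho(r)-t\|<3\ep$.
\end{lemma}

\begin{proof}
Put $b=(\ep\one-|t|)_+$, $L_0=\rho^{-1}(Bb)$, and $L=J\cap L_0$. In $B/\gen b$ we have $|t|\ge\ep\one$. Since $t\in R(B)$, it follows that $t$ is invertible there, with inverse of norm at most $1/\ep$. So $\rho(s)$ is invertible there too. As $L_0\supset\ker\rho$, we have $\gen{L_0}=\rho^{-1}(\gen b)$, and thus $s$ is invertible modulo $\gen{L_0}$. By (b) it is invertible modulo $J\cap\gen{L_0}$. The intersection of two ideals is the closed span of their product, and $JL_0\subset L$, so $J\cap\gen{L_0}\subset\gen L$. Hence $s$ is invertible modulo $\gen L$. The same argument for $s^*$ and $t^*$ shows that $s$ is invertible modulo $\gen M$, where $M=J\cap\rho^{-1}\big(B(\ep\one-|t^*|)_+\big)$.

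Take $e$ and $f$ from Lemma 2.1, and put $r=(\one-f)s(\one-e)\in R(A)$. Since $e,f\in J$, we have $r\in s+J$. By (c), applied to $t$ and to $t^*$, both $\|t\rho(e)\|$ and $\|\rho(f)t\|$ are at most $\ep$. The estimate now follows from
\[\rho(r)-t=\rho(\one-f)\big(\rho(s)-t\big)\rho(\one-e)-\rho(f)\,t\,\rho(\one-e)-t\rho(e).\qedhere\]
\end{proof}

\begin{theorem}[Brown]
For an ideal $I$ of an arbitrary $C^*$-algebra $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ has $IR$.
\item[(ii)] $I$ and $A/I$ have $IR$, and the map $GL(\tA)\to GL(\tA/I)$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
If $A$ is non-unital, then $\tA/I\cong(A/I)^+$, so neither condition changes when we replace $A$ by $\tA$. Thus we take $A$ unital, and we discard the trivial case $I=A$. Let $\pi:A\to A/I$ be the quotient map and let $D=I+\bC\one\cong I^+$. Then $I$ has $IR$ if and only if $D$ does.

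Assume (ii), and let $t\in R(A)$ and $\ep>0$. Since $\pi(t)\in R(A/I)$, the hypotheses on the quotient give $u\in GL(A)$ with $\|\pi(u)-\pi(t)\|<\ep$. Choose $s\in u+I$ with $\|s-t\|<\ep$. Lemma 2.2, with $\rho=\mathrm{id}_A$ and $J=I$, gives $r\in R(A)\cap(u+I)$ with $\|r-t\|<3\ep$. By Lemma 1.1,
\[u^{-1}r\in R(A)\cap(\one+I)\subset R(D)\subset\overline{GL(D)}.\]
So $r\in\overline{GL(A)}$. Letting $\ep\to0$, we obtain (i).

Now assume (i). We check the three parts of (ii).

\emph{The quotient.} Let $t\in R(A/I)$. Lemma 2.2, with $\rho=\pi$, $J=A$, and $s$ any lift of $t$, shows that $t$ is in the closure of $\pi(R(A))$. By (i), $\pi(R(A))\subset\overline{GL(A/I)}$. So $A/I$ has $IR$.

\emph{Lifting.} Let $s\in A$ be invertible modulo $I$. Lemma 2.1, with $L=M=I$, gives an element of $R(A)$ in $s+I$. By (i) and Lemma 1.2, the coset $s+I$ contains an invertible element.

\emph{The ideal.} Let $t\in R(D)$ and $\ep>0$, and choose $s\in D\setminus I$ with $\|s-t\|<\ep$. Modulo $I$, the element $s$ is a non-zero scalar. Lemma 2.2, with $\rho=\mathrm{id}_D$ and $J=I$, gives $r\in R(D)\cap(s+I)$ with $\|r-t\|<3\ep$. By Lemma 1.1 and (i), $r\in\overline{GL(A)}$. By Lemma 1.2, $r$ is a limit of elements of $GL(A)\cap D$, and this set is $GL(D)$ by (a). Letting $\ep\to0$, we get $t\in\overline{GL(D)}$.
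\end{proof}

\medskip\noindent
{\it Remark}. The outline of the proof of the theorem is Brown's. Several ingredients of Lemmas 2.1 and 2.2 also come from his proof of \cite[Lemma 2.1]{B}: the use of a self-adjoint factor $\one-e$, with $e$ in the ideal and supported where $|t|$ is small, and the use of a finite sum to witness membership in an ideal. The simplification comes from putting a factor on each side. One factor then handles left invertibility and the other handles right invertibility. So $e$ and $f$ need not be related to each other or almost commute with $s$, and they can be taken from arbitrary left ideals by an explicit formula. This freedom is also what lets one construction serve for both directions of the theorem.

\section{\textbf{An additional result and remaining questions}}

Brown showed that $IR$ passes to direct limits of hereditary subalgebras \cite[Proposition 1.9]{B}, and noted that it passes to direct limits of algebras of real rank zero. The general case is Question 1 in \cite[\S4]{B}. Lemma 2.1 settles it, because the hypothesis of that lemma is witnessed by finitely many elements.

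\begin{proposition}
Every direct limit of $C^*$-algebras with $IR$ has $IR$.
\end{proposition}

\begin{proof}
Let $A$ be the limit and put $E=A^+$. The images in $A$ of the algebras of the system have $IR$ by Theorem 2.3. Adjoining the identity of $E$ to them, we get an upward directed family of unital $C^*$-subalgebras $B_i$ of $E$, each with $IR$, whose union is dense.

Let $t\in R(E)$ and $\ep>0$. Choose $i$ and $s\in B_i$ with $\|s-t\|<\ep$, and put $b=(2\ep\one-|s|)_+$ and $b'=(2\ep\one-|s^*|)_+$. In a faithful unital representation of $E/\gen b$, the element $s$ is bounded below by $2\ep$, so $t$ is bounded below by $\ep$. Hence $t$ is invertible in $E/\gen b$, with inverse of norm at most $1/\ep$, and so $s$ is invertible there. This gives finitely many elements $x,y_k,z_k$ of $E$ with
\[\Big\|\one-sx-\sum_k y_kbz_k\Big\|<1.\]
By density we may take them in some $B_j\supset B_i$. Then $s$ is right invertible modulo the ideal of $B_j$ generated by $b$. It is also left invertible in that quotient, where $|s|\ge2\ep\one$. Arguing likewise with $s^*$ and enlarging $B_j$, we may assume that $s$ is also invertible modulo the ideal of $B_j$ generated by $b'$.

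Lemma 2.1, applied in $B_j$ with $L=B_jb$ and $M=B_jb'$, gives
\[r=(\one-f)s(\one-e)\in R(B_j)\subset\overline{GL(E)}.\]
By (c), $\|r-s\|\le\|fs\|+\|se\|\le4\ep$. Thus $\operatorname{dist}(t,GL(E))<5\ep$ for every $\ep>0$.
\end{proof}

The other two numbered questions in \cite[\S4]{B} ask whether $IR$ passes from $A$ to all matrix algebras over $A$, and whether $IR$ for all these matrix algebras makes the natural map $GL(\tA)\to K_1(A)$ surjective. The arguments given here do not answer either of them.

\begin{thebibliography}{9}

\bibitem{B} L.~G. Brown, \emph{On the property $IR$ of Friis and R\o rdam}, arXiv:1809.07808 (2018).

\bibitem{FR} P.~Friis and M.~R\o rdam, \emph{Almost commuting self-adjoint matrices---a short proof of Huaxin Lin's theorem}, J. Reine Angew. Math. \textbf{479} (1996), 121--131.

\end{thebibliography}

\end{document}
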